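# On the Weyl problem for immersed surfaces of constant curvature and finite area in 3-dimensional hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract:** For $k\in]0,1[$, we study the isometric immersions into $\mathbb H^3$ of a complete, finite-area surface of constant curvature $k-1$, with prescribed winding numbers at the cusps. In genus zero, we show that this problem is governed by a Kostka number. Solutions exist exactly when this number is positive, they are unique for every metric exactly when it equals $1$, and in general it is their algebraic count. For the double of an ideal polygon it is their exact count, and every solution is symmetric about a plane. The proofs rest on a rigidity theorem valid in every genus: an immersion is determined up to congruence by its metric, its winding numbers and the ideal end-points of its cusps.

## 1 - Introduction.

**1.1 - Background.** Fix $k\in]0,1[$. In [24], building on Labourie's work [13], Smith showed that the complete, finite-area immersed surfaces in $\mathbb H^3$ of extrinsic curvature $k$ correspond to pointed ramified coverings of the Riemann sphere, and he proposed this as a link between surface theory and Teichmüller theory (see also [23] and [26]). Intrinsically, such a surface has curvature $k-1$, and so defines a point of Teichmüller space. The correspondence does not say which points occur, or how often.

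This is a form of the Weyl problem. For *embedded* surfaces, which bound convex sets, it belongs to the theory of Alexandrov [1] and Pogorelov [18]; see [19] for ideal polyhedra, and [14] and [27] for recent rigidity theorems. Closed equivariant surfaces and boundaries of convex cores are treated in [22] and [6]. These results do not apply when a cusp winds several times about its axis, and we know of no earlier solution in that case.

Our answer is modelled on a theorem about rational functions. Goldberg [10] showed that, up to Möbius maps, the rational functions of degree $d$ with $2d-2$ given critical points are counted by a Catalan number. Eremenko and Gabrielov [8] proved the first case of the Shapiro conjecture: when the critical points are real, all of these functions are equivalent to real ones. Multiple critical points are treated in [9]. We show that the same count and the same reality phenomenon hold for isometric immersions, although this problem is not holomorphic. We do not use these algebraic results.

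**1.2 - Main results.** Let $(S,I)$ be a complete, connected, finite-area surface of curvature $k-1$, with cusps $p_1,\dots,p_n$. Let $f:S\to\mathbb H^3$ be a smooth isometric immersion. Its shape operator $A$ has determinant $k$, and we choose the unit normal $N$ so that $A>0$. The **Weierstrass map** $\varphi:S\to\partial_\infty\mathbb H^3=\hat{\mathbb C}$ sends $x$ to the end-point of the geodesic ray in the direction $N(x)$. By Theorem 1.2.1 of [24], $\varphi$ extends to a ramified covering of $\hat{\mathbb C}$ by $\overline S:=S\cup\{p_1,\dots,p_n\}$, and $\varphi$ determines $f$.

We call $w_j:=\varphi(p_j)$ the **extremity** of the $j$-th cusp, and the local degree $m_j$ of $\varphi$ at $p_j$ its **winding number**. The cusp wraps $m_j$ times about a geodesic ending at $w_j$ (see [23]). Two immersions are **congruent** when they differ by an isometry of $\mathbb H^3$.

For $m=(m_1,\dots,m_n)$, let $\mathrm K(m)$ be the number of ways of drawing non-crossing chords in a convex $n$-gon, sides and repetitions being allowed, so that $m_j-1$ chords end at the $j$-th vertex. By [21], the corresponding products of determinants form a basis of the $\mathrm{SL}_2$-invariant polynomials of multidegree $(m_j-1)$ in $n$ vectors of $\mathbb C^2$. Thus $\mathrm K(m)>0$ if and only if
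$$d:=1+\tfrac12\sum_j(m_j-1)\ \text{ is an integer and }\ m_j\leqslant d\ \text{ for all } j.\tag{A}$$
This is the Kostka number of [9]. When every $m_j$ equals $2$, it is the Catalan number $\frac1d\binom{2d-2}{d-1}$.

**Theorem 1.2.1**

*Let $S$ be a sphere with $n\geqslant3$ punctures, and fix $m$ and $k\in]0,1[$. For each complete, finite-area metric $I$ of curvature $k-1$, consider the congruence classes of isometric immersions of $(S,I)$ into $\mathbb H^3$ with winding numbers $m$.*

1. *If (A) holds, there is at least one for every $I$. Otherwise there is none for any $I$.*
2. *The map which sends a marked immersed surface to its metric in Teichmüller space is smooth and proper, of degree $\mathrm K(m)$ for a suitable orientation. In particular, for almost every $I$, the number of classes is finite and at least $\mathrm K(m)$.*
3. *There is exactly one class for every $I$ if and only if $\mathrm K(m)=1$.*
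4. *If $(S,I)$ is the double of an ideal polygon, there are exactly $\mathrm K(m)$ classes, and each is symmetric about a plane.*

The key is the following result, in which the genus is arbitrary.

**Theorem 1.2.2**

*Two isometric immersions of $(S,I)$ into $\mathbb H^3$ with the same winding numbers and the same extremities are congruent.*

*In particular, if $(S,I)$ has an orientation-reversing isometry $\sigma$ fixing every cusp, then every isometric immersion $f$ satisfies $f\circ\sigma=R\circ f$, where $R$ is the reflection in a plane whose ideal boundary contains all the extremities.*

The proof compares two inequalities. Beneath each surface lies a pleated surface with bending angles $\theta_e$ and edge lengths $\ell_e$. In Section 3 we show that $\sum\dot\theta_e\dot\ell_e>0$ for every non-trivial deformation preserving $I$ and the total angles at the cusps, the holonomy being allowed to vary. In Section 4 we show that the bending angles of a ramified covering solve a transport problem, which forces the opposite inequality.

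Several ingredients come from elsewhere. We use Goldman's pairing [11], and we exchange shearing and bending by multiplication by $i$, as in [2]. The closed form $\gamma$ of Section 3.3 generates the landslide flow of [3], and that section is close in spirit to the Schläfli formulas of [15] and [26]. Pleated surfaces are studied as limits of $k$-surfaces in [15] and [6]. The use of connected fibres of a limit of homeomorphisms is borrowed from [5].

## 2 - Möbius structures and their $k$-surfaces.

**2.1 - Grafting.** Let $S=\overline S\setminus\{p_1,\dots,p_n\}$ be oriented, with $n\geqslant1$ and $\chi(S)<0$. Let $\tilde S$ be its universal cover, and let $\mathcal T$ be its Teichmüller space of complete, finite-area hyperbolic metrics. An **arc** is a non-trivial homotopy class of paths joining two punctures, possibly equal. We identify it with its geodesic representative. A finitely supported system $\theta$ of non-negative weights on arcs is **simple** when its support consists of disjoint simple arcs. We denote by $\Theta_j$ the total weight ending at $p_j$, and we always assume that $\Theta_j>0$.

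For $h\in\mathcal T$ and $\theta$ simple, let $\mathrm{Gr}(h,\theta)$ be the Möbius structure obtained by inserting a lune of angle $\theta_e$ along each arc $e$. We recall some standard facts (see [12] and [25]). A **disc** of a Möbius structure is an open subset of $\tilde S$ which develops bijectively onto a round disc. The **Kulkarni-Pinkall metric** $\rho$ is the infimum of the Poincaré metrics of the discs. The convex hulls, in the maximal discs, of their ideal boundary points partition $\tilde S$.

For $\mathrm{Gr}(h,\theta)$, the pieces of this partition are the complementary regions of $\theta$ and the circular arcs foliating the lunes. The structure thus determines $(h,\theta)$. We have $\rho=h+d\phi^2$, where $\phi$ is the angular coordinate of the lunes. The half-spaces over the discs glue together into a hyperbolic manifold with metric
$$dr^2+\cosh^2(r)\,h+\sinh^2(r)\,d\phi^2,\qquad r>0.\tag{B}$$
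Its boundary is a pleated surface $f_0$, which we call the **dome**. Its normal $N_0$ turns through the angle $\theta_e$ across the lune of $e$.

A Möbius structure has **conical ends** when, near each puncture, after sending a point called the **vertex** to $\infty$, it is a complete Euclidean structure on the exterior of a closed, strictly convex curve. This holds for $\mathrm{Gr}(h,\theta)$, whose ends are made of half-strips and sectors. The total curvature of the curve is then $\Theta_j$.

**Lemma 2.1.1**

*The Möbius structures on $S$ defined by ramified coverings $\overline S\to\hat{\mathbb C}$, unramified over $S$ and of local degree $m_j$ at $p_j$, are exactly the structures $\mathrm{Gr}(h,\theta)$ with trivial holonomy and $\Theta_j=2\pi m_j$. The complementary regions of $\theta$ are then ideal polygons.*

**Proof:** For a covering, the closure of each disc embeds in $\overline S$. The ideal boundary points of a maximal disc are thus at least two punctures, with distinct extremities. Only finitely many discs have three or more such points, and these give ideal polygons. The others sweep out lunes, whose angles at $p_j$ add up to $2\pi m_j$. Since $S$ is not an annulus, each lune is bounded by sides of polygons. Collapsing the lunes gives a hyperbolic metric, which is complete because the peripheral holonomy is trivial. Conversely, if the holonomy is trivial, the developing map descends to $S$. It tends to the vertex at $p_j$, winding $\Theta_j/2\pi$ times, and so extends to a ramified covering. $\square$

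Let $\Delta$ be an ideal triangulation. A pair $(h,\theta)$ with $\theta$ supported in $\Delta$ is described by its shear-bend coordinates $z_e=s_e+i\theta_e$, the logarithms of the cross-ratios of the vertices about the edges. Let $Z_\Delta\subseteq\mathbb C^\Delta$ be the set where $\sum_{e\ni p_j}z_e\in i\,]0,\infty[$ for all $j$. Our pairs form the **cell** $Z_\Delta^+\subseteq Z_\Delta$ where all $\theta_e\geqslant0$. The **slices** of $Z_\Delta$, on which the $\Theta_j$ are constant, are translates of
$$V:=\Big\{v\in\mathbb C^\Delta\ \Big|\ \sum_{e\ni p_j}v_e=0\ \text{ for all } j\Big\},\qquad \dim_{\mathbb C}V=\dim_{\mathbb R}\mathcal T.$$

Every $z\in Z_\Delta$ determines a holonomy $\varrho_z$ and an equivariant family of vertices. We lift the vertices to vectors $\xi(z)\in\mathbb C^2$, equivariantly up to phases depending only on $\Theta$. We choose these data smoothly in $z$ and holomorphically along slices. For an edge $e$ from $\xi$ to $\xi'$, set $\ell_e:=2\log\det(\xi,\xi')$. Its real part is the length $\ell_e(h)$ of $e$ between the horocycles determined by the lifts (see [17]).

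Along slices, $dz=\epsilon\,d\ell$ for a real antisymmetric matrix $\epsilon$. The lengths identify $\mathcal T$ with $\mathbb R^\Delta/\mathbb R^n$, where $\mathbb R^n$ acts by changes of horocycles, and the shears are linear coordinates on this quotient. Consequently
$$q_0(v):=2\sum_e\mathrm{Im}(v_e)\,\mathrm{Re}\big(d\ell_e(v)\big)=2\sum_e\dot\theta_e\,\dot\ell_e(h)\tag{C}$$
is a quadratic form on $V$ which depends neither on $z$ nor on the lifts.

Fix $z_0\in Z_\Delta^+$, with developing map $\varphi$. For $z\in Z_\Delta$ near $z_0$, use a partition of unity to choose a smooth family $G_z:\tilde S\to\mathrm{PSL}_2(\mathbb C)$ with $G_{z_0}=\mathrm{Id}$ and
$$G_z(ax)=\varrho_z(a)G_z(x)\varrho_{z_0}(a)^{-1}\quad\text{for all } a\in\pi_1(S).$$
Over a lift of each end, take $G_z=M_zR_z$. Here $M_z$ is constant and sends $\xi(z_0)$ to $\xi(z)$, and $R_z$ is a Euclidean isometry depending only on the angular variable. On the slice through $z_0$, take $R_z$ to be a translation.

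**Lemma 2.1.2**

*For $z$ near $z_0$, $\varphi_z:=G_z\varphi$ defines a Möbius structure with conical ends. It is isotopic to $\mathrm{Gr}(z)$ if $z\in Z^+_\Delta$. If $\varphi$ is a ramified covering and $z$ is given by the cross-ratios of a perturbation of its extremities, then it is isotopic to the perturbed covering.*

**Proof:** On an end, $R_z\varphi-\varphi$ and its derivatives in cylindrical coordinates are uniformly small compared with $|\varphi|$. This gives the first assertion. In both other cases, the second structure has the same holonomy and vertices as $\varphi_z$, and tends to $\mathrm{Gr}(z_0)$ over compact sets. By the Ehresmann-Thurston principle ([4], I.1.7), the two structures are isotopic over a compact subsurface bounded by strictly convex curves in the ends. In both structures, the complement is swept out by the outward normal rays of these curves, so the isomorphism extends. $\square$

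**2.2 - The horospherical metric.** Consider a Möbius structure on $S$ with conical ends. Since $\tilde S$ is conformally a disc, Theorem 1.2.6 of [25] gives a unique immersion $f:\tilde S\to\mathbb H^3$ with $A>0$, $\det A=k$ and $I+III$ complete, whose Weierstrass map is the developing map. By uniqueness it is equivariant. We call it the **$k$-surface** of the structure.

We use Epstein's description [7]. The metric $g_k:=I((1+A)\cdot,(1+A)\cdot)$ is conformal and complete, and its $1$-jet determines $(f,N)$. If $g_k=\nu^{-2}|d\zeta|^2$ in a Möbius chart, then
$$B:=(1-A)(1+A)^{-1}=|\nabla\nu|^2-2\nu\,\mathrm{Hess}(\nu).$$
Thus $-1<B<1$, and $\det A=k$ becomes
$$\det(c-B)=c^2-1,\qquad c:=\frac{1+k}{1-k}.\tag{D}$$
Furthermore, $\mathrm{tr}B>0$ and $1-\det B\geqslant4\sqrt k/(1+\sqrt k)^2$.

**Lemma 2.2.1**

*Let $g_1=e^{2\delta}g_2$ be solutions of (D) with $c-B_i>0$ and $\sup\det B_2<1$. Then $\delta$ has no positive local maximum. If, in addition, $g_2$ is complete and $\delta$, $B_1$ and $B_2$ are bounded, then $\delta\leqslant0$.*

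**Proof:** We have $e^{2\delta}B_1=B_2+2\,\mathrm{Hess}(\delta)+O(|d\delta|^2)$. At a positive maximum, $B_1\leqslant sB_2$ with $s=e^{-2\delta}<1$. Hence
$$\det(c-B_1)\geqslant\det(c-sB_2)=c^2-1+(1-s)(1-s\det B_2)>c^2-1,$$
which is absurd. The second assertion follows in the same way from the Omori-Yau maximum principle. $\square$

Call a conformal metric **cylindrical** if, on each end, it is the Euclidean metric divided by the square of the distance from the boundary curve, outside a compact set. Seen from points diverging in an end, $\tilde S$ converges after rescaling to the universal cover of $\mathbb C^*$, and this metric converges to $|d\zeta/\zeta|^2$.

The metric $\rho$ is comparable to a cylindrical metric. Indeed, Euclidean discs give the upper bound. If the lower bound failed, then after rescaling there would be discs containing $1$ whose complements have arbitrarily small spherical diameter. Such a disc contains a loop through $1$ winding about $0$ in $\{1/2<|\zeta|<2\}$, and this loop does not close up in $\tilde S$.

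**Lemma 2.2.2**

1. *$\rho\leqslant g_k\leqslant\frac{1+\sqrt k}{1-\sqrt k}\,\rho$.*
2. *$g_k$ has bounded derivatives of all orders with respect to a cylindrical metric, and is smoothly asymptotic to $|d\zeta/\zeta|^2$ in each end.*
3. *For $\mathrm{Gr}(h,\theta)$, the $I$-length of any closed curve is at least the $h$-length of its homotopy class. As $k\to0$, $(f,N)$ tends uniformly to $(f_0,N_0)$.*

**Proof:** The metric $\frac{1+\sqrt k}{1-\sqrt k}$ times the Poincaré metric of a disc solves (D). Lemma 2.2.1, applied on relatively compact discs, gives the upper bound.

Let $D_x$ be the round disc cut out by the tangent plane at $x$. Normalise it to be the unit disc, with $\varphi(x)=0$. Then $\nu(0)=1/2$ and $d\nu(0)=0$. Along any radius, as far as it lifts to $\tilde S$, the inequality $B\leqslant1$ gives $(\sqrt\nu)''\geqslant-\frac14\nu^{-3/2}$. By ODE comparison, $\nu\geqslant(1-r^2)/2$. Since $g_k$ is complete, all of $D_x$ lifts to a disc. Its Poincaré metric equals $g_k$ at $x$, and (1) follows.

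The bounds on $\nu$, with $\mathrm{Hess}(\nu)\geqslant-1/(2\nu)$, bound $d\nu$ locally. Then $|B|<1$ bounds $\mathrm{Hess}(\nu)$. These estimates are uniform as $k\to0$, so $g_k\to\rho$ in $C^1$, and $(f,N)\to(f_0,N_0)$.

For fixed $k$, (D) is uniformly elliptic, and the Evans-Krylov and Schauder estimates bound all derivatives. Any limit in an end solves (D) on the universal cover of $\mathbb C^*$ and is comparable to $|d\zeta/\zeta|^2$. The latter metric also solves (D), with $B=\mathrm{diag}(1,-1)$. They are equal by Lemma 2.2.1, which proves (2).

Finally, since each $D_x$ lifts, the outer equidistant surfaces of $f$ lie in the manifold (B). Its projection onto $(S,h)$ does not increase lengths, and (3) follows. $\square$

**Lemma 2.2.3**

*For the family $\varphi_z$, the metric $g_k$ depends smoothly on $(k,z)$ in every uniform Hölder norm. The normal velocity $u:=\langle\partial_kf,N\rangle$ is positive.*

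**Proof:** Write the unknown metric as $e^{2\delta}$ times the $\varphi_z$-conformal metric with a fixed cylindrical area form. By the form of $G_z$ over the ends, (D) is then a smooth equation between uniform Hölder spaces. Its linearisation in $\delta$ is $-2\mathcal L$, where
$$\mathcal L\chi:=\mathrm{tr}\big(\mathrm{adj}(c-B)\,\mathrm{Hess}_{g_k}\chi\big)-(1-\det B)\chi.$$
This operator is uniformly elliptic and its zeroth-order coefficient is uniformly negative, so it is invertible. The solutions given by the implicit function theorem coincide with $g_k$ by Lemmas 2.2.1 and 2.2.2. Finally, $u=\partial_k\delta$ and $2\mathcal Lu=-c'(k)\,\mathrm{tr}B<0$, so $u>0$ by the maximum principle. $\square$

**2.3 - The ends.** Set $\lambda:=\sqrt{1-k}$. On an end with coordinates $(x,y)\in\mathbb R/\mathbb Z\times[y_0,\infty[$, we call a function of $(x,y,k,z)$ **small** when it and all its derivatives decay exponentially in $y$. We call it **moderate** when they grow at most polynomially. These estimates are understood to be locally uniform in $(k,z)$. For forms and vectors, we take components with respect to $dx$, $dy$ and the orthonormal frame $(E_1,E_2,N)$ tangent to the coordinate lines.

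**Lemma 2.3.1**

*For the family $\varphi_z$, the metric $I$ is complete and of finite area, and $W_k(z):=[(1-k)I]\in\mathcal T$ is smooth in $(k,z)$. On the $j$-th end there are coordinates in which*
$$I=k^{-1}\Theta_j^2e^{-2\lambda y}dx^2+dy^2,\qquad A=\Theta_j\,dx\otimes E_1+\text{small}.\tag{E}$$
*The change from the parametrisation by $\varphi_z$ to these coordinates is moderate.*

**Proof:** By Lemmas 2.2.2 and 2.2.3, there are no umbilics in a fixed neighbourhood of the puncture. The Gauss-Codazzi equations then give closed forms $dX$ and $dY$, and a function $\psi>0$, with
$$I=\sinh^2\!\psi\,dX^2+\cosh^2\!\psi\,dY^2,\qquad A=\sqrt k\,\mathrm{diag}(\coth\psi,\tanh\psi),$$
$$\psi_{XX}+\psi_{YY}=\lambda^2\sinh\psi\cosh\psi.$$
By Lemma 2.2.2, $\psi\to0$, and $\sqrt k\,dX$ and $dY$ are asymptotic to $d\arg\zeta$ and $d\log|\zeta|$. Their periods are therefore $\Theta_j$ and $0$, and the end is a half-cylinder in these coordinates. Since $dX$ and $dY$ are smooth functions of $g_k$ and $B$, the coordinates $X$ and $Y$ are moderate.

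Large multiples of $e^{-\lambda Y}$ are upper barriers for $\psi$, and small multiples of $e^{-\lambda Y}+e^{-2\lambda Y}$ are lower barriers. Thus $\psi_{XX}+\psi_{YY}-\lambda^2\psi=O(e^{-3\lambda Y})$. Fourier expansion in $X$ gives $e^{\lambda Y}\psi=C+O(e^{-\varepsilon Y})$, with $C,\varepsilon>0$.

The linearised Dirichlet problem for $e^{\lambda Y}\psi$ in $\mathbb R\oplus e^{-\varepsilon Y}C^{l,\alpha}$ is a compact perturbation of an invertible problem with constant coefficients. It is injective by the maximum principle, and so is invertible. By the implicit function theorem and uniqueness of decaying solutions, $C$ is smooth in $(k,z)$ and $e^{\lambda Y}\psi-C$ is small. In particular, the end is a cusp. The map $W_k$ is smooth because it is determined by the holonomy of $I$ over a compact set.

Let $K=(K_1,K_2)$ be the rotational Killing field of the cusp, written in the principal frame, and let $\kappa$ be its rate of rotation. Along the $Y$-lines,
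$$K_1'=\psi_XK_2-\kappa\cosh\psi,\qquad K_2'=-\psi_XK_1,\qquad\kappa'=-\lambda^2K_1\cosh\psi.$$
Here $e^{\lambda Y}\psi_X$ is small. Integrating from infinity, we find that $e^{\lambda Y}K_1-b(X)$ and $e^{2\lambda Y}K_2$ are small, for some function $b$. This function is constant, since $\log|K|$ is Lipschitz and the $X$-circles shrink. The horocyclic coordinates are given, up to constants, by $dx=K^\flat/|K|^2$ and $y=-\lambda^{-1}\log|K|$. They therefore differ from $\sqrt kX/\Theta_j$ and $Y$ by constants and small terms, and (E) follows. $\square$

## 3 - The bending inequality.

**3.1 - Infinitesimal deformations.** Locally over $\mathcal T$, choose a smooth family of representative metrics, given by (E) over the ends. Identify their tangent bundles isometrically with one fixed plane bundle, respecting $(E_1,E_2)$ over the ends. Parametrise each $k$-surface isometrically by its representative, and let $F$ be its moving frame.

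By means of $F$, we identify $\mathfrak{sl}_2(\mathbb C)$ with $(TS\oplus\mathbb RN)\otimes\mathbb C$. A real vector $X$ is an infinitesimal translation, and $iX$ is the rotation about $X$. In this section, orientations are chosen so that this rotation and the frame $(E_1,E_2,N)$ are positive. Then $[X,X']=-iX\times X'$, and the complex bilinear product $\langle\cdot,\cdot\rangle$ is invariant. The flat connection is
$$\Omega=F^{-1}dF=\tau+i\eta+i\omega N,\qquad\eta:=JA\tau,$$
where $\tau$ is the solder form, $\omega$ is the Levi-Civita connection form and $J=N\times{}$. We write $d$ for its covariant differential. By construction, $\tau$ and $\omega$ depend only on $k$, $\Theta$ and $W_k(z)$.

For $v\in V$, the form $\alpha_v:=\partial_v\Omega$ is closed, and it is small by (E). Define
$$\Gamma(v,v'):=\int_S\langle\alpha_v\wedge\alpha_{v'}\rangle.$$
We will use repeatedly that $\int\langle dZ\wedge\alpha\rangle=0$ when $Z$ is moderate and $\alpha$ is closed and small.

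On the slice through $z_0$, set $Y_v:=(\partial_vG_z)G_z^{-1}$. This map from $\tilde S$ to $\mathfrak{sl}_2(\mathbb C)$ is equivariant for the cocycle of $\partial_v\varrho_z$. Over each end it depends only on the angular variable, and $Y_v\xi=\partial_v\xi$. A Killing field annihilating $\xi$ decays exponentially along the end. Hence $dY_v$ is a small form and $Y_{iv}-iY_v$ is a small section. Furthermore,
$$\alpha_v=dY_v+dZ_v,\tag{F}$$
where $Z_v=\hat F^{-1}\partial_v\hat F$ up to a small term, with $\hat F:=G_z^{-1}F$. By Lemmas 2.2.3 and 2.3.1, $Z_v$ is moderate. In particular, $\Gamma$ is complex bilinear.

Let $\mathcal F\subseteq V$ be the kernel of $dW_k$. We call its elements **flexes**. For a flex $a$, we have $\alpha_a=iJD_a\tau$, where $D_a:=\partial_aA$. Thus $\Gamma$ is real on $\mathcal F$. Since $D_a$ is symmetric and $\mathrm{tr}(A^{-1}D_a)=0$, we have $\det D_a<0$ wherever $D_a\neq0$.

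**Lemma 3.1.1**

*At every point of $Z_\Delta^+$, $D_a\equiv0$ only if $a=0$, and $V=\mathcal F\oplus i\mathcal F$.*

**Proof:** If $\alpha_a=0$, then $(\partial_aF)F^{-1}$ is a constant Killing field. Its difference from $Y_a$ is moderate, and so fixes the vertex over each end. All the vertices therefore move by one Killing field. Their cross-ratios are stationary, so $a=0$.

Since $\dim_{\mathbb R}\mathcal F\geqslant\dim_{\mathbb C}V$, it remains to show that flexes with $a+ib=0$ vanish. By (F), $\alpha_a+i\alpha_b=dZ$ with $Z$ moderate. Write $Z=Z^\top+\chi N$. The form $dZ$ is tangential and trace-free, so
$$\nabla\chi=(A-iJ)Z^\top,\qquad\mathrm{div}(Z^\top)+\chi\,\mathrm{tr}A=0.$$
Since $(A-iJ)^{-1}=(\mathrm{adj}A+iJ)/(k-1)$, we obtain
$$\mathrm{tr}(\mathrm{adj}A\,\mathrm{Hess}_I\chi)=(1-k)\chi\,\mathrm{tr}A.$$
This is the linearisation of $\det A=k$ under a normal variation, that is, $\mathcal L\chi=0$. Extend $y$ smoothly over $S$. For small $\varepsilon>0$ we have $\mathcal Le^{\varepsilon y}<0$, and the maximum principle shows that moderate solutions vanish. Thus $Z=0$. As $\alpha_a$ and $\alpha_b$ are purely imaginary, both vanish, and so do $a$ and $b$. $\square$

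**3.2 - Monotonicity.** For $z\in Z^+_\Delta$ and $v=a+ib$, with $a,b\in\mathcal F$, define
$$q_k(v):=2\,\Gamma(a,b).$$
This is smooth in $(k,z)$, and it vanishes when $v$ is a flex.

**Proposition 3.2.1**

*For fixed $z$ and $v\neq0$, $q_k(v)$ is strictly decreasing in $k$.*

**Proof:** Let $\alpha:=\alpha_a+i\alpha_b$, where $a$ and $b$ depend on $k$. Its complex conjugate is $\overline\alpha=-\alpha_a+i\alpha_b$, which is also closed, and
$$q_k(v)=-i\int_S\langle\alpha\wedge\overline\alpha\rangle.$$
Let $U:=F^{-1}\partial_kF$. By (F), $\alpha$ differs from $dY_v$ by the differential of a moderate section, and $Y_v$ depends on $k$ only through the parametrisation. Hence $\partial_k\alpha+[U,\alpha]$ is the differential of a moderate section, and
$$\partial_kq_k(v)=2\,\mathrm{Im}\int_S\langle\partial_k\alpha\wedge\overline\alpha\rangle=-2\,\mathrm{Im}\int_S\langle[U,\alpha]\wedge\overline\alpha\rangle.$$
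The form $\alpha$ is tangential, and the tangential part of $[U,\alpha]$ is $-i\langle U,N\rangle J\alpha$. We have $\mathrm{Re}\langle U,N\rangle=u$ and $\langle J\alpha\wedge\overline\alpha\rangle=2(\det D_a+\det D_b)\,\mathrm{dArea}$. By Lemmas 2.2.3 and 3.1.1,
$$\partial_kq_k(v)=4\int_Su\,(\det D_a+\det D_b)\,\mathrm{dArea}<0.\quad\square$$

**3.3 - The limit at the dome.** The form $\gamma:=k\tau+i\eta$ is bounded. It is closed, by the Codazzi equation and $\det A=k$. On the slice through $z_0$, define a $1$-form by
$$\Xi_k(v):=\int_S\langle\gamma\wedge dY_v\rangle.$$
Since $Y_{iv}-iY_v$ is small, $\Xi_k$ is of type $(1,0)$. Define also a $2$-form, locally over $\mathcal T$, by
$$\varpi:=\int_S(1-k)\langle\dot\tau\wedge\dot\tau'\rangle-\dot\omega\wedge\dot\omega',$$
where the dots denote the variations along two tangent vectors.

**Lemma 3.3.1**

*$(1-k)\,q_k(v)=-d\Xi_k(v,iv)=2\,(W_k^*\varpi)(v,iv)$.*

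**Proof:** We first show that replacing $dY_v$ by $\alpha_v$ does not change $d\Xi_k$. Truncate the integrals at $y=R$. By (F), the change in $\Xi_k$ is then $\pm\oint\langle\gamma,\hat F^{-1}\partial_v\hat F\rangle$, up to a small term. The exterior derivative of this $1$-form involves only the terms $\langle\partial_v\gamma,Z_{v'}\rangle$, $\langle\partial_{v'}\gamma,Z_v\rangle$ and $\langle\gamma,[Z_v,Z_{v'}]\rangle$. The first two are small by (E).

For the third, $dZ_v$ is small, and so $\partial_yZ_v+[E_2,Z_v]$ is small. On the complement of $E_2$, the operator $[E_2,\cdot]$ has eigenvalues $\pm1$. Since $Z_v$ is moderate, it is a multiple of $E_2$ up to a small term. Thus $[Z_v,Z_{v'}]$ is small, and the claim follows as $R\to\infty$.

Now write
$$T=\int\langle\dot\tau\wedge\dot\tau'\rangle,\quad H=\int\langle\dot\eta\wedge\dot\eta'\rangle,\quad O=\int\dot\omega\wedge\dot\omega',\quad M=\int\langle\dot\tau\wedge\dot\eta'\rangle+\langle\dot\eta\wedge\dot\tau'\rangle.$$
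Then $\Gamma=T-H-O+iM$ and $d\Xi_k=2kT-2H+i(1+k)M$. Hence
$$\beta:=(1+k)\Gamma-d\Xi_k=2W_k^*\varpi-(1-k)\,\mathrm{Re}\,\Gamma.$$
This form is real and has no $(0,2)$-part, so it is of type $(1,1)$. For $v=a+ib$, with $a,b\in\mathcal F$,
$$\beta(v,iv)=\beta(a,iv)+\beta(b,v)=2(1-k)\Gamma(a,b).$$
Since $\Gamma(v,iv)=0$, the result follows. $\square$

**Proposition 3.3.2**

*For all $z\in Z_\Delta^+$, $k\in]0,1[$ and $v\in V\setminus\{0\}$,*
$$q_k(v)<q_0(v).$$
*In particular, $q_0>0$ on every non-zero flex.*

**Proof:** First suppose that all $\theta_e>0$ at $z_0$, and work in its slice. We compute $\Xi_k$ in the parametrisation by $\varphi_z$, where $Y_v$ does not depend on $k$. As a Killing field of the hyperboloid model, $\gamma$ is $k\,f\wedge df+N\wedge dN$, with the appropriate signs. By Lemma 2.2.2, $(f,N)\to(f_0,N_0)$ uniformly as $k\to0$, with derivatives bounded in terms of $\rho$. Thus $\gamma$ stays bounded and converges weakly. Its limit vanishes on the triangles. On the lune of $e$, it equals $i\,a_e\,d\phi$, where $a_e$ is the unit translation along $e$.

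The decay of $dY_v$ is uniform in $k$, so we may pass to the limit in the integral. Since $Y_v\xi=\partial_v\xi$ at both ends of $e$, the increase of $\langle a_e,Y_v\rangle$ along $e$ is $d\ell_e(v)$. Hence, pointwise and locally boundedly,
$$\Xi_k\longrightarrow\Xi_0:=i\sum_e\theta_e\,d\ell_e.$$
Using $v=\epsilon\,d\ell(v)$ and the antisymmetry of $\epsilon$, we obtain
$$-d\Xi_0(v,iv)=i\sum_e\overline{v_e}\,d\ell_e(v)=q_0(v).$$
By Lemma 3.3.1, $q_k(v)\to q_0(v)$ as distributions on the slice. By Proposition 3.2.1, it follows that $q_k(v)\leqslant q_0(v)$ at $z_0$.

Such points $z_0$ are dense in $Z_\Delta^+$, so this inequality holds everywhere by continuity. Finally, $q_k(v)<q_{k/2}(v)\leqslant q_0(v)$. $\square$

## 4 - Rigidity.

**4.1 - A transport problem.** Fix $m$ and $k$. A **plan** is a system of weights on arcs, not necessarily simple, with $\Theta_j=2\pi m_j$ for all $j$. Given $w\in\mathbb C^n$ and an arc $e$ from $p_i$ to $p_j$, set $d_e:=|w_i-w_j|$. The **cost** of a plan for $h\in\mathcal T$ is
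$$\sum_e\theta_e\big(\ell_e(h)-2\log d_e\big)\in\ ]-\infty,+\infty].$$
Changing horocycles adds the same constant to all costs. We consider only those $w$ for which some plan has finite cost.

An optimal plan uses only shortest arcs between distinct punctures. As $h$ varies in a compact set, there are finitely many such arcs. We are thus minimising a linear function over a compact polytope. Let $\mathcal V_w$ be the space of pairs $(h,\theta)$ for which $\theta$ is simple and optimal. Observe that $\mathcal V_w=\mathcal V_{\overline w}$.

**Lemma 4.1.1**

*If $\mathrm{Gr}(h,\theta)$ is a ramified covering with winding numbers $m$ and extremities $w$, then $(h,\theta)\in\mathcal V_w$.*

**Proof:** Take the horospheres of Euclidean diameter $1$ at the points $w_j$, and pull them back by the dome to horocycles. The signed distance between two of these horospheres is $2\log d_e$. The dome is a $1$-Lipschitz map from $(S,h)$ to $\mathbb H^3$, and it sends the arcs of $\theta$ to geodesics. Hence $\ell_e(h)\geqslant2\log d_e$ for every arc, with equality on the support of $\theta$. $\square$

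**Lemma 4.1.2**

*Let $x_r\in\mathcal V_{w^r}$ be such that $W_k(x_r)$ is bounded. Then a subsequence lies in one cell and converges there. If $w^r\to w$, the limit lies in $\mathcal V_w$.*

**Proof:** By Lemma 2.2.2, the $h_r$-lengths of a filling family of curves are bounded, so $h_r$ stays in a compact set. Only finitely many arcs then occur, with bounded weights. The cost is lower semicontinuous, and it is continuous for any fixed competitor of finite cost. The limit is therefore optimal. $\square$

**Lemma 4.1.3**

*$W_k$ is locally injective on $\mathcal V_w\cap Z_\Delta^+$.*

**Proof:** Let $z=(h,\theta)$ and $z'=(h',\theta')$ lie in this set. Adding their two optimality inequalities gives
$$q_0(z-z')=2\sum_e(\theta_e-\theta'_e)\big(\ell_e(h)-\ell_e(h')\big)\leqslant0.$$
Suppose that pairs of distinct points with the same image converge to one point. Their normalised differences then subconverge to a non-zero flex $v$ with $q_0(v)\leqslant0$. This contradicts Proposition 3.3.2. $\square$

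**4.2 - Global injectivity.** We call $w$ **generic** when its points are distinct and no four lie on a circle or line.

**Proposition 4.2.1**

*For generic $w$, $W_k:\mathcal V_w\to\mathcal T$ is a homeomorphism.*

**Proof:** We first show that every optimal plan is simple. Suppose that arcs $e$ and $e'$ of its support cross, possibly with $e=e'$. Lift them to the diagonals of an ideal quadrilateral with pairs of opposite sides $(a,a')$ and $(b,b')$. Write $\Lambda:=e^{\ell(h)/2}$. Moving a little weight from the diagonals to $(a,a')$ gives another plan, so
$$\Lambda_a\Lambda_{a'}\,d_ed_{e'}\geqslant\Lambda_e\Lambda_{e'}\,d_ad_{a'},$$
and this is strict if $d_ad_{a'}=0$. The same holds for $(b,b')$. Penner's identity $\Lambda_e\Lambda_{e'}=\Lambda_a\Lambda_{a'}+\Lambda_b\Lambda_{b'}$ (see [17]) now yields
$$d_ed_{e'}\geqslant d_ad_{a'}+d_bd_{b'},$$
strictly if two of the four punctures coincide. This contradicts Ptolemy's inequality, which is strict for four distinct points of $w$.

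Fix $h_0$. Its optimal plans form a convex polytope $\Pi$. An interior point of $\Pi$ is simple, so all of $\Pi$ is supported in one triangulation $\Delta$. For $h$ near $h_0$, all optimal plans lie in $\Pi$.

Let $s(h)$ be the orthogonal projection of the cost vector to the direction space of the affine space $\{\theta\in\mathbb R^\Delta\mid\Theta_j=2\pi m_j\}$. For loops, which carry no weight, we omit the term $\log d_e$. Then $s$ identifies $\mathcal T$ with this direction space. A plan $\theta\in\Pi$ minimises $\langle\cdot,s(h)\rangle$ exactly when it is the point of $\Pi$ nearest to $\theta-s(h)$. As in Minty [16], the map $(h,\theta)\mapsto\theta-s(h)$ is therefore a chart. So $\mathcal V_w$ is a manifold of the same dimension as $\mathcal T$, locally contained in one cell. It is connected, since its projection onto $\mathcal T$ is proper with connected fibres.

By Lemma 4.1.3 and invariance of domain, $W_k$ is a local homeomorphism. It is proper by Lemma 4.1.2, and $\mathcal T$ is simply connected. The result follows. $\square$

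**Proposition 4.2.2**

*Let $x$ and $x'$ be the grafting data of two ramified coverings with winding numbers $m$. Suppose that $x$ has extremities $w$, and that $x'$ has extremities $w$ or $\overline w$. If $W_k(x)=W_k(x')$, then $x=x'$.*

**Proof:** Choose generic $w^r\to w$. Each complementary polygon of $x$ is inscribed in its disc, which we may normalise to be the unit disc. The perturbed vertices form a convex Euclidean polygon, and we take its Delaunay triangulation. Along a subsequence, this gives a fixed $\Delta$. The cross-ratios of $w^r$ define points $x_r\to x$ of $Z_\Delta$. They lie in $Z_\Delta^+$, by the Delaunay condition on the new edges and by continuity on the old ones. They have trivial holonomy, so $x_r\in\mathcal V_{w^r}$ by Lemma 4.1.1. Using $w^r$ or $\overline{w^r}$, we likewise obtain $x'_r\to x'$ with $x'_r\in\mathcal V_{w^r}$.

Join $W_k(x_r)$ to $W_k(x'_r)$ by paths shrinking to $t:=W_k(x)$. By Proposition 4.2.1, these lift to paths from $x_r$ to $x'_r$ in $\mathcal V_{w^r}$. By Lemma 4.1.2, the lifts subconverge in the Hausdorff sense to a connected subset of $\mathcal V_w\cap W_k^{-1}(t)$ containing $x$ and $x'$. This fibre is compact and lies in finitely many cells. It is therefore finite by Lemma 4.1.3, and $x=x'$. $\square$

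**Proof of Theorem 1.2.2:** We may suppose that no extremity is $\infty$. After composing each immersion with complex conjugation if necessary, both Weierstrass maps preserve orientation. By Proposition 4.2.2, they define isotopic Möbius structures. By uniqueness of $k$-surfaces, the immersions are congruent up to a diffeomorphism of $S$ isotopic to the identity. This diffeomorphism is an isometry of $I$, and so is the identity.

For the second assertion, apply this to $f$ and $f\circ\sigma$. The resulting isometry $R$ satisfies $\varphi\circ\sigma=R\circ\varphi$, and so reverses orientation. It fixes the extremities, at least three of which are distinct by Lemma 2.1.1. It is therefore a reflection. $\square$

## 5 - Counting immersions.

**5.1 - The Weyl map.** Let $\mathcal H$ be the space of marked ramified coverings with winding numbers $m$, modulo Möbius maps. It is a complex manifold of dimension $n-3$, locally parametrised by the extremities. The fibre of $W_k:\mathcal H\to\mathcal T$ over the class of $I$ is the set of congruence classes of isometric immersions of $(S,I)$ with these winding numbers.

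**Proposition 5.1.1**

*$W_k:\mathcal H\to\mathcal T$ is smooth and proper.*

**Proof:** By Lemma 2.1.2, cross-ratios identify $\mathcal H$ locally with a complex submanifold of a slice, near a point of a cell. Smoothness follows from Lemma 2.3.1. Properness follows from Lemmas 4.1.1 and 4.1.2, since triviality of the holonomy is a closed condition. $\square$

**Remark:** In positive genus, $\dim\mathcal H<\dim\mathcal T$ for every $m$. Almost every cusped surface of positive genus and curvature $k-1$ therefore has no isometric immersion into $\mathbb H^3$.

Henceforth $S$ has genus zero, so that the two dimensions agree.

**5.2 - Doubled polygons.**

**Proposition 5.2.1**

*The double of an ideal polygon has exactly $\mathrm K(m)$ preimages in $\mathcal H$. They are regular points of $W_k$, and their local degrees are equal.*

**Proof:** Let $\sigma$ be the reflection of the double, and let $(h,\theta)$ be a preimage. By Theorem 1.2.2, $(h,\theta)$ is $\sigma$-invariant and the extremities are concyclic. In particular, $h$ is also the double of an ideal polygon. An arc of $\theta$ joins distinct punctures, so if it crossed a side it would cross its mirror image. Thus $\theta$ is supported in the double $\Delta$ of a triangulation of the polygon.

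All cross-ratios are real, and the two triangles adjacent to a side have the same extremities. Hence there are integers $a_e\geqslant0$ with
$$\theta_e=\pi a_e\ \text{ on both copies of a diagonal},\qquad\theta_e=\pi(1+2a_e)\ \text{ on a side}.\tag{G}$$
The condition $\Theta_j=2\pi m_j$ says that the $a_e$ at the $j$-th vertex of the polygon add up to $m_j-1$. There are exactly $\mathrm K(m)$ such systems.

Conversely, fix $\theta$ as in (G), and consider $h\mapsto W_k(h,\theta)$ on all of $\mathcal T$. This map is proper by Lemma 2.2.2. Since $q_0$ vanishes when $\dot\theta=0$, it is a local diffeomorphism by Proposition 3.3.2. It is thus a diffeomorphism. It commutes with $\sigma$, so the unique $h$ sent to our metric is symmetric.

For this $h$, the two copies of each diagonal have inverse cross-ratios, and each side is a fold. The two polygons therefore develop onto the same vertices, and the holonomy is trivial. Hence $(h,\theta)\in\mathcal H$, and the count follows.

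Now move the extremities, keeping $\Delta$ fixed. The two copies of a diagonal keep equal lengths and inverse cross-ratios, and the cross-ratios of the sides are constant. By (C), $q_0$ vanishes on $T\mathcal H$ at this point. By Proposition 3.3.2 and Lemma 3.3.1,
$$(W_k^*\varpi)(v,iv)<0\quad\text{for all non-zero } v\in T\mathcal H.$$
Thus $W_k^*(-\varpi)^{n-3}$ is a positive volume form for the complex orientation. The same form $\varpi$ serves for all the preimages, which completes the proof. $\square$

**5.3 - Uniqueness.**

**Proposition 5.3.1**

*If $\mathrm K(m)=1$, then $W_k:\mathcal H\to\mathcal T$ is a diffeomorphism.*

**Proof:** Any two chords of the diagram share an end-point, since otherwise re-pairing their ends would give a second, independent invariant. The diagram is thus a star or a triangle. That is, either some $m_j$ equals $d$, or at most three of the $m_j$ exceed $1$.

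We claim that $q_0\leqslant0$ on $T\mathcal H$ at points with generic extremities. Place the extremity of one puncture $p$ at $\infty$. Modulo $\pi$, $\theta_e$ is minus the sum of the two oriented Euclidean angles opposite $e$. By the law of sines,
$$q_0=\sum_tQ(t),\qquad Q(t):=-4\sum_{i=1}^3\cot(a_i)\,\dot a_i^2,$$
where $t$ runs over the triangles not incident to $p$, and the $a_i$ are the oriented angles of $t$. When the $a_i$ are positive, the last sum is positive definite on $\{\sum\dot a_i=0\}$, as in [20]: its matrix in $(\dot a_1,\dot a_2)$ has positive diagonal and determinant $1$. Thus $Q(t)\leqslant0$ when the disc of $t$ omits $\infty$, and $Q(t)\geqslant0$ when it contains $\infty$.

If $p$ has winding number $d$, it is the only preimage of $\infty$. No disc contains $\infty$, and the claim follows.

If $p$ has winding number $1$ and $n>3$, fill it in. The triangles of the new structure are the old ones not incident to $p$, together with triangles whose discs contain $p$, and hence $\infty$. Filling in therefore does not decrease $q_0$. In the second case we repeat this until three punctures remain. Every variation of the extremities is then Möbius, so that $q_0=0$, and the claim follows again.

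By the approximation used in Proposition 4.2.2, the claim extends to every point of $\mathcal H$, for a suitable $\Delta$. By Proposition 3.3.2, $T\mathcal H$ contains no non-zero flex. Thus $W_k$ is a proper local diffeomorphism, and it has one sheet by Proposition 5.2.1. $\square$

**Proof of Theorem 1.2.1:** Assertion (4) follows from Theorem 1.2.2 and Proposition 5.2.1. Assertion (2) follows from Propositions 5.1.1 and 5.2.1 and Sard's theorem. If (A) holds, the degree is non-zero, so $W_k$ is surjective. Conversely, (A) is necessary by the Riemann-Hurwitz formula, and this proves (1). Finally, (3) follows from (4) and Proposition 5.3.1. $\square$

## 6 - Bibliography.

[1] Alexandrov A. D., *Intrinsic geometry of convex surfaces*, Selected works, Part II, Chapman & Hall/CRC, (2006)

[2] Bonahon F., Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form, *Ann. Fac. Sci. Toulouse Math.*, **5**, (1996), 233–297

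[3] Bonsante F., Mondello G., Schlenker J.-M., A cyclic extension of the earthquake flow I, *Geom. Topol.*, **17**, (2013), 157–234

[4] Canary R. D., Epstein D. B. A., Green P., Notes on notes of Thurston, *London Math. Soc. Lecture Note Ser.*, **111**, (1987), 3–92

[5] Dular B., Schlenker J.-M., Convex co-compact hyperbolic manifolds are determined by their pleating lamination, preprint, (2024)

[6] Dular B., Schlenker J.-M., Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core, arXiv:2612.00396

[7] Epstein C. L., Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, (1984)

[8] Eremenko A., Gabrielov A., Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry, *Ann. of Math.*, **155**, (2002), 105–129

[9] Eremenko A., Gabrielov A., Shapiro M., Vainshtein A., Rational functions and real Schubert calculus, *Proc. Amer. Math. Soc.*, **134**, (2006), 949–957

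[10] Goldberg L. R., Catalan numbers and branched coverings by the Riemann sphere, *Adv. Math.*, **85**, (1991), 129–144

[11] Goldman W. M., The symplectic nature of fundamental groups of surfaces, *Adv. Math.*, **54**, (1984), 200–225

[12] Kulkarni R. S., Pinkall U., A canonical metric for Möbius structures and its applications, *Math. Z.*, **216**, (1994), 89–129

[13] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.*, **141**, (2000), 239–297

[14] Luo F., Luo Y., Rao Z., A rigidity theorem for convex sets in hyperbolic 3-space, arXiv:2602.23558

[15] Mazzoli F., Constant Gaussian curvature foliations and Schläfli formulas of hyperbolic 3-manifolds, preprint, (2019)

[16] Minty G. J., Monotone (nonlinear) operators in Hilbert space, *Duke Math. J.*, **29**, (1962), 341–346

[17] Penner R. C., The decorated Teichmüller space of punctured surfaces, *Comm. Math. Phys.*, **113**, (1987), 299–339

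[18] Pogorelov A. V., *Extrinsic geometry of convex surfaces*, Amer. Math. Soc., (1973)

[19] Rivin I., Intrinsic geometry of convex ideal polyhedra in hyperbolic 3-space, arXiv:math/0005234

[20] Rivin I., Euclidean structures on simplicial surfaces and hyperbolic volume, *Ann. of Math.*, **139**, (1994), 553–580

[21] Rumer G., Teller E., Weyl H., Eine für die Valenztheorie geeignete Basis der binären Vektorinvarianten, *Nachr. Ges. Wiss. Göttingen*, (1932), 499–504

[22] Schlenker J.-M., Equivariant isometric immersions of surfaces in hyperbolic space, arXiv:2609.32300

[23] Smith G., Pointed $k$-surfaces, *Bull. Soc. Math. France*, **134**, (2006), 509–557

[24] Smith G., On an Enneper-Weierstrass-type representation of constant Gaussian curvature surfaces in 3-dimensional hyperbolic space, arXiv:1404.5006

[25] Smith G., Möbius structures, hyperbolic ends and $k$-surfaces in hyperbolic space, arXiv:2104.03181

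[26] Smith G., On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space, arXiv:1908.04834

[27] Zhao X., Rigidity theorems for the Weyl problem of convex surfaces in hyperbolic 3-space, arXiv:2606.15402
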